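\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\inter}{int}

\numberwithin{equation}{section}

\begin{document}

\title[Non-existence of tight extensions]{Non-existence of tight vector-valued Lipschitz extensions}
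\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Optimal Lipschitz extensions; tight maps; $L^p$ approximation; vectorial Calculus of Variations in $L^\infty$.}

\begin{abstract}
Let $\Omega\subseteq\mathbb{R}^n$ be a bounded open set and let $g:\partial\Omega\to\mathbb{R}^m$ be Lipschitz. Sheffield and Smart introduced \emph{tight} maps as the optimal Lipschitz extensions of $g$, and left open whether such an extension always exists. We show that it does not. For $n=2$ and every $m\geq3$ we give an explicit bounded domain and explicit Lipschitz data for which every extension can be made tighter. The proof approximates a hypothetical tight extension by $L^p$ minimisers on planar graphs. These are harmonic with respect to suitable weights, and their nodal domains reveal enough about the extension for us to improve it.
\end{abstract}

\maketitle

\section{Introduction} \label{section1}

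Given $n,m\in\N$, consider a bounded open set $\Om\sub\R^n$ and a Lipschitz map $g:\p\Om\to\R^m$. By an \emph{extension} of $g$ we mean a Lipschitz map $u:\overline\Om\to\R^m$ with $u=g$ on $\p\Om$. Its local Lipschitz constant at $x\in\Om$ is
\begin{equation} \label{1.1}
\rL u(x)\,:=\,\lim_{r\to0}\Lip\big(u,\mB_r(x)\big)\,=\,\lim_{r\to0}\|\D u\|_{L^\infty(\mB_r(x))},
\end{equation}
where matrices carry the operator norm. The function $\rL u$ is upper semicontinuous.

Kirszbraun's theorem \cite{Ki} provides an extension with the same Lipschitz constant as $g$, but usually there are many. To single out the best ones, Sheffield and Smart \cite{SS} proposed to minimise $\rL u$ everywhere, giving priority to the places where it is large.

\begin{definition}[Tight extensions]
An extension $v$ of $g$ is \emph{tighter} than an extension $u$ if
\[
\sup\big\{\rL u(x)\,:\,\rL v(x)<\rL u(x)\big\}\,>\,\sup\big\{\rL v(x)\,:\,\rL v(x)>\rL u(x)\big\},
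\]
where $x$ ranges over $\Om$ and $\sup\emptyset=0$. The extension $u$ is \emph{tight} if no extension is tighter than $u$.
\end{definition}

It is proved in \cite{SS} that the analogous problem on a finite graph has exactly one solution. On Euclidean domains, existence is established there only for special data. The general question is left open and, to our knowledge, has remained so. The purpose of this paper is to answer it in the negative.

We begin with two general properties of tight maps.

\begin{theorem}[Rigidity of tight extensions] \label{rigidity}
Let $u$ be a tight extension of $g$.
\begin{enumerate}[label={\rm(\Roman*)}]
\item If $t\geq0$ and $v$ is an extension of $g$ with $\rL v\leq\max\{\rL u,t\}$ in $\Om$, then $\rL v=\rL u$ and $v=u$ on $\{\rL u>t\}$.
\item If $\nu\in\R^m$ is a unit vector and $c\in\R$, then every connected component of $\{x\in\Om:u(x)\cdot\nu>c\}$ has a boundary point $y\in\p\Om$ with $g(y)\cdot\nu>c$.
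\end{enumerate}
\end{theorem}

We now describe the counterexample. Let $n=2$ and $m\geq3$. For $j\in\N$, set
\begin{equation} \label{1.2}
\eta_j:=2^{-j^3},\qquad R_j:=\eta_1\cdots\eta_{j-1},\qquad \theta_j:=1-\frac1j,\qquad A_j:=(R_j,0)\in\R^2.
\end{equation}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3\sub\R^m$, continued periodically by $e_{j+3}=e_j$. We write $\mB_r$ for $\mB_r(0)$. Given a large integer $J$, we define
\begin{equation} \label{1.3}
\left\{\ \
\begin{aligned}
&Y:=\{0\}\cup\{A_j:j\geq J\},\qquad \Om:=\mB_1\setminus Y,\\
&g(A_j):=\theta_jR_je_j\ \text{ for }j\geq J,\qquad g:=0\ \text{ on }\{0\}\cup\p\mB_1.
\end{aligned}
\right.
\end{equation}
Thus $\Om$ is bounded, open and connected. The map $g$ is $1$-Lipschitz, because $\theta_iR_i+R_j\leq R_i-R_j$ whenever $J\leq i<j$.

\begin{theorem}[Non-existence] \label{main}
There is $J\in\N$ such that, for every $m\geq3$, the map $g:\p\Om\to\R^m$ given by \eqref{1.2}--\eqref{1.3} has no tight extension.
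\end{theorem}

Consequently, no notion of optimality which implies tightness can admit an existence theorem in the generality of Kirszbraun's. Our argument uses the topology of the plane, three independent directions in the target, and isolated boundary points. It does not decide the case $m=2$, the case $n\geq3$, or the case of smooth domains.

Let us place this result among earlier work. Tight extensions are absolutely minimising in the sense of Aronsson \cite{A}; see \cite{SS} and \cite[Theorem 4.10]{H}. Absolutely minimising extensions exist and are unique when $m=1$, on every bounded open set \cite{A,J}, and also when the target is a tree \cite{NS}. For $m\geq2$ they are not unique, and this was the reason for introducing tightness. Besides treating finite graphs (on which see also \cite{BHNS}), Sheffield and Smart characterise tightness for holomorphic maps and for smooth maps with a principal direction field. The closest precursor of Theorem \ref{main} is their example of an infinite graph with \emph{two} tight extensions \cite[Proposition 2.1]{SS}. It is a chain of ``amplifiers'', each of which converts a longitudinal displacement into a transversal one of the order of its square root. The last step of our proof borrows this mechanism. The additional difficulty is that a Euclidean domain has no prescribed edges, and that non-existence requires control of \emph{every} tight map, with no regularity beyond the Lipschitz bound.

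To obtain such control we adapt the strategy of Katzourakis and Moser \cite{KM1} for second order supremal functionals. They read the Euler--Lagrange equation of the $L^p$ problem as a linear equation, which says that a certain function is harmonic. The nodal set of the limiting harmonic function then dictates the structure of the $L^\infty$ minimiser. For first order problems, related limits were studied in \cite{EY,KM2,M}; these describe the set where the derivative is largest. We need to understand the lower levels as well. We therefore use an $L^p$ energy which is weighted by the tight map itself and ignores slopes below a chosen threshold, and we minimise it on fine planar graphs. The minimisers are harmonic on the subgraph where the threshold is exceeded. A count of their nodal domains shows that, for suitable $t$, the set $\{\rL u\geq t\}$ is enclosed by two curves along which one component of $u$ grows at rate almost $t$ (Proposition \ref{edges}). From this we deduce that $u\cdot e_{j-1}$ is extremely small near $0$ and near $A_j$ (Proposition \ref{shield}), which leaves room for the amplifiers.

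Some other ingredients have predecessors too. Approximation by planar graphs in equilibrium was used by Petrunin and Stadler \cite{PS} for metric-minimising discs, and counting sign changes of harmonic functions on planar graphs is in the tradition of Tutte \cite{T}. Proposition \ref{shield} is related to the theorem of Savin, Wang and Yu \cite{SWY} on the cone-like behaviour of scalar $\infty$-harmonic functions at isolated singularities. Its proof uses an analogue of the gradient form of Harnack's inequality \cite{LM}. None of these results is needed in the proofs.

\section{Proofs} \label{section2}

This section contains the proofs of Theorems \ref{rigidity} and \ref{main}. The following example shows the amplifier in its simplest form.

\begin{example}
For $0<b<1$, the curve $s\mapsto\big(\sqrt{1-b^2}\,s,\ b\min\{s,1-s\}\big)$, $s\in[0,1]$, has unit speed. Compared with the case $b=0$, one end has retreated by about $b^2/2$, whereas the midpoint has moved sideways by $b/2$. A second curve, attached to that midpoint at a right angle, may therefore retreat by $b/2$, and so on. A finite chain of taut curves has no slack with which to start this process. An infinite chain may need none.
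\end{example}

\begin{proof}[\bf Proof of Theorem \ref{rigidity}]
We use the following observation twice. If a compact set $S$ lies in an affine subspace and a point $\xi$ does not, then there is a closed ball containing $S$ but not $\xi$. The nearest point projection $\Pi$ onto this ball fixes $S$, is $1$-Lipschitz, and has Lipschitz constant less than $1$ near $\xi$.

(I) Let $\rL u(x)>t$. If $\rL v(x)<\rL u(x)$, then the first supremum in the definition exceeds $t$ and the second does not, so $v$ is tighter than $u$. Hence $\rL v(x)=\rL u(x)$.

Suppose that $v(x)\neq u(x)$. The map $w:=\frac12(u+v,u-v)$, with values in $\R^{2m}$, satisfies
\[
|\p_\omega w|^2=\tfrac12|\p_\omega u|^2+\tfrac12|\p_\omega v|^2
\]
for every direction $\omega$, so $\rL w\leq\max\{\rL u,t\}$. Choose $\Pi$ for $S=g(\p\Om)\times\{0\}$ and $\xi=w(x)$. The first $m$ components of $\Pi\circ w$ form an extension $\tilde v$ of $g$ with $\rL\tilde v\leq\max\{\rL u,t\}$ and $\rL\tilde v(x)<\rL u(x)$. We have just seen that this is impossible.

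(II) If the claim fails for a component $\mO$, then $u\cdot\nu=c$ on $\p\mO$. As $u$ is not constant on $\overline\mO$, there is $x\in\mO$ with $\rL u(x)>0$. Choose $\Pi$ for $S=u(\p\mO)$ and $\xi=u(x)$. Let $v:=\Pi\circ u$ in $\mO$ and $v:=u$ elsewhere. Then $v$ is an extension with $\rL v\leq\rL u$ and $\rL v(x)<\rL u(x)$, contrary to (I).
\end{proof}

For the rest of the section we assume, for a contradiction, that the data \eqref{1.3} have a tight extension $u$. The letter $C$ denotes absolute constants, and $J$ is taken sufficiently large in terms of these. Whenever we compare quantities depending on $j\geq J$, we use that every positive power of $\eta_j$ is eventually smaller than $\exp(-Cj^2)$.

By Theorem \ref{rigidity}(II), $u$ takes values in $\R^3$, so we may assume that $m=3$. By Kirszbraun's theorem and Theorem \ref{rigidity}(I), we have $\rL u\leq1$. We extend $u$ by zero to a $1$-Lipschitz map on $\R^2$, use \eqref{1.1} at all points of the plane, and write
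\[
h:=\rL u,\qquad K_t:=\{x\in\R^2:h(x)\geq t\}.
\]
For $y\in Y$ we have $h(y)=\limsup_{\Om\ni x\to y}h(x)$. Hence the conclusions of Theorem \ref{rigidity}(I) hold on all of $\mB_1\cap\{h>t\}$, including the points of $Y$.

Our harmonic objects are the following.

\begin{definition}[Webs]
Let $\frac14\leq\tau<1$. Let $G\sub\R^2$ be a finite plane graph with straight edges and with a vertex at $0$. Its vertices in $Y$ are called \emph{anchors}. Let $v:G\to\R^3$ be continuous, affine on each edge $[x,y]$ with slope $|v(x)-v(y)|/|x-y|\leq2$, and equal to $g$ at the anchors. Let $\mW$ be the union of the edges of slope greater than $\tau$. We call $(G,v,\mW)$ a \emph{$\tau$-web} if there are weights $a_{xy}=a_{yx}>0$ on the edges of $\mW$ such that
\begin{equation} \label{harm}
\sum_{y\,:\,[x,y]\text{ is an edge of }\mW}a_{xy}\big(v(y)-v(x)\big)\,=\,0
\end{equation}
at every vertex $x$ of $\mW$ which is not an anchor.
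\end{definition}

\begin{proposition}[$L^p$ approximation] \label{approx}
Let $N\sub[-1,1]^2$ be a finite union of closed dyadic squares with $0\in N$, and let $\frac14\leq\tau<t\leq1$. Then there are $\tau$-webs $(G_k,v_k,\mW_k)$ with $N\cap(\R\times\{0\})\sub G_k\sub N$, a compact set $\mW_\infty$ and a map $v:N\to\R^3$ with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\sup_{G_k}|v_k-v|\to0$. Moreover, $\mW_k\to\mW_\infty$ in the Hausdorff distance, or else all these sets are empty.
\item $v$ is $1$-Lipschitz on each of the squares, $|v|\leq R_J$, and $v=g$ on $Y\cap N$.
\item $\rL v\leq\max\{h,t\}$ in $\inter N$, and $\rL v\leq\tau$ in $(\inter N)\setminus\mW_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{approx}]
For large $k$, draw all lines through two points of $2^{-k}\mathbb{Z}^2\cap[-1,1]^2$. Let $G_k$ be the part of their union in $N$, with the points of intersection as vertices. For an edge $[x,y]$ put
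\[
l_{xy}:=\max\big\{|u(x)-u(y)|,\ t|x-y|\big\}.
\]
For $p\geq2$, consider the energy
\[
\E_p(v)\,:=\,\sum_{\text{edges }[x,y]}\left(\frac{\big(|v(x)-v(y)|-\tau|x-y|\big)_+}{l_{xy}-\tau|x-y|}\right)^{p}
\]
of maps $v$ on the vertices which agree with $g$ at the anchors. Projecting the values onto the closed ball of radius $R_J$ does not increase $\E_p$. Hence there is a minimiser $v_k$ with $|v_k|\leq R_J$, which we extend affinely along the edges. The energy is of class $C^1$, and its Euler--Lagrange equation is \eqref{harm} with
\[
a_{xy}=\frac{\big(|v_k(x)-v_k(y)|-\tau|x-y|\big)^{p-1}}{\big(l_{xy}-\tau|x-y|\big)^p\,|v_k(x)-v_k(y)|}
\]
on the edges of slope greater than $\tau$. The other edges do not contribute.

Now $\E_p(v_k)\leq\E_p(u)$, and $\E_p(u)$ is at most the number of edges. If $p=p(k)$ is large enough, every quotient in $\E_p(v_k)$ is therefore at most $1+1/k$. Thus $|v_k(x)-v_k(y)|\leq l_{xy}+|x-y|/k$ on every edge, and we have obtained a $\tau$-web. It also follows that
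\begin{equation} \label{seg}
|v_k(x)-v_k(y)|\,\leq\,\Big(\max_{[x,y]}\max\{h,t\}+\frac1k\Big)|x-y|
\end{equation}
whenever $x,y$ are points with dyadic coordinates, $[x,y]\sub N$, and $k$ is large.

Pass to a subsequence along which the sets $\mW_k$ converge and the maps $v_k$ converge at each dyadic point of $N$. By \eqref{seg}, the limit extends to a map $v$ satisfying (b); note that the points of $Y$ are dyadic. If a point of $G_k$ lies in a dyadic square in $N$ of side $s\geq2^{-k}$, then it is joined to a corner of that square by a path in $G_k$ of length at most $3s$. This gives the uniform convergence in (a). The first bound in (c) follows from \eqref{seg} and the upper semicontinuity of $h$. The second holds because a closed disc disjoint from $\mW_\infty$ eventually meets only edges of slope at most $\tau$.
\end{proof}

We next examine webs at the scale of a single point $A_j$. When we work \emph{at scale $j$}, we measure lengths in both the domain and the target in units of $R_j$, which leaves all slopes unchanged. We then abbreviate
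\[
\eta=\eta_j,\quad\theta=\theta_j,\quad A=A_j,\quad I=[0,A_{j+1}],\quad\rho=\eta^{1/8},\quad\kappa=10\eta/\rho .
\]
In these units $R_j=1$, $R_{j+1}=\eta$ and $R_{j+2}\leq\eta^2$. The length of a curve $\sigma$ is denoted by $|\sigma|$.

\begin{lemma}[The outer boundary of a web] \label{outer}
Let $j\geq J$. Let $(G,v,\mW)$ be a $\tau$-web such that $I\sub G$ and no $A_i$ with $i<j$ is an anchor lying on $\mW$. Work at scale $j$ and put $\varphi:=v\cdot e_j$. Then $Z:=\mW\cup I$ is connected, and $v(\mW)$ lies in the convex hull of the values at the anchors on $\mW$.

The boundary of the unbounded face of $Z$ is the union of two curves $\gamma^\pm$, both running from a point $P$ to a point $Q$, with the following properties. If $\sigma$ is a subarc of $\gamma^+$ or of $\gamma^-$, running from $p$ to $q$, then
\begin{equation} \label{add0}
\tau|\sigma|\,\leq\,\varphi(q)-\varphi(p)+C\eta .
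\end{equation}
If moreover $p$ and $q$ have distance at least $5\rho$ from $\{P,Q\}$, then $\varphi\geq\rho/2$ on $\sigma$ and
\begin{equation} \label{mult0}
\tau|\sigma|\,\leq\,(1+\kappa^2)\big(\varphi(q)-\varphi(p)\big).
\end{equation}
Finally,
\begin{equation} \label{diam}
\diam Z\,\leq\,(\theta+C\eta)/\tau .
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{outer}]
The map $v$ is not constant on any edge of $\mW$. By the discrete maximum principle for \eqref{harm}, each component of $\mW$ therefore contains at least two anchors, and its image lies in the convex hull of their values. At least one of these anchors is in $I$, so $Z$ is connected. Also, $|v(x)|\leq2|x|$ on $I$. Writing $v^\perp:=v-\varphi e_j$, we conclude that
\begin{equation} \label{thin}
-2\eta\leq\varphi\leq\theta\quad\text{and}\quad|v^\perp|\leq2\eta\qquad\text{on }Z.
\end{equation}

Given a linear functional $\ell$ on $\R^3$ and $c\in\R$, call the components of $Z\setminus\{\ell(v)=c\}$ \emph{nodal domains}. Every nodal domain which meets $\mW$ contains an anchor lying on $\mW$. Indeed, suppose that $\ell(v)>c$ on it, say, and that it contains no such anchor. Among the vertices of $\mW$ in it, choose one where $\ell(v)$ is largest. By \eqref{harm}, this value propagates to a whole component of $\mW$. That component lies in the nodal domain and contains an anchor, a contradiction.

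Consider now the closed walk around the unbounded face of $Z$. It traverses each edge at most twice. Let $\alpha$ and $\beta$ be the minimum and the maximum of $\varphi$ on the walk, attained at $P$ and $Q$ respectively. These points split the walk into the two curves $\gamma^\pm$.

Let $\ell$ be one of the three coordinate functions. Let $0<|c|\leq1$, with $c$ different from the values of $\ell(v)$ at the vertices, and set
\[
M(c):=\#\{i\geq j:2R_i\geq|c|\}.
\]
The set $\{x\in I:2|x|<|c|\}$ lies in a single nodal domain. Hence at most $M(c)+1$ nodal domains meet $\mW$. Let $X(c)$ be the number of times the walk crosses the level $\ell(v)=c$ along an edge of $\mW$. Mark a point of that edge just before and just after each such crossing. Among the marked points there is a cyclic sequence of length at least $X(c)$ along which the sign of $\ell(v)-c$ alternates. By the lemma in the appendix,
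\[
X(c)\,\leq\,2M(c).
\]
Now $M(c)=1$ for $|c|>2\eta$, while $\int_{-2\eta}^{2\eta}M(c)\,dc\leq C\eta$. The total variation of $\ell(v)$ along the part of the walk in $\mW$ equals $\int X(c)\,dc$. In view of \eqref{thin}, it is at most $2(\beta-\alpha)+C\eta$ for the coordinate $\varphi$, and at most $C\eta$ for the other two. The remaining edges of the walk lie in $I$ and have total length at most $2\eta$.

Assign the mass $\max\{|v(x)-v(y)|,\tau|x-y|\}$ to any piece $[x,y]$ of an edge. On $\mW$ this is just $|v(x)-v(y)|$, so the whole walk has mass at most $2(\beta-\alpha)+C\eta$. The part of the walk complementary to $\sigma$ has mass at least
\[
\big(\varphi(p)-\alpha\big)+\big(\beta-\varphi(q)\big)+(\beta-\alpha).
\]
Subtracting gives \eqref{add0}. Since $Z$ lies in the convex hull of the walk, its diameter is at most $\frac12(|\gamma^+|+|\gamma^-|)$, and \eqref{diam} follows.

Finally, let $p$ and $q$ have distance at least $5\rho$ from $\{P,Q\}$. By \eqref{add0} and $\tau\geq\frac14$,
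\[
\alpha+\rho\,\leq\,\varphi\,\leq\,\beta-\rho\qquad\text{on }\sigma.
\]
In particular $\varphi\geq\rho/2$ on $\sigma$, so $\sigma$ avoids $I$ and lies in $\mW$. Take a unit vector $\nu\perp e_j$ and put $\ell(\xi):=\xi\cdot(e_j+\nu/\kappa)$. By \eqref{thin}, we have $|\ell(v)-\varphi|\leq\rho/5$ on $Z$.

We claim that $\ell(v)$ is non-decreasing along $\sigma$. Otherwise there are points $x$ and $y$, in this order on $\sigma$, and a number $c$ with $\ell(v(x))>c>\ell(v(y))$. Then $\alpha+4\rho/5<c<\beta-4\rho/5$. Hence $\ell(v)<c$ on $I$, so there are at most two nodal domains: that of $I$ and that of $A$. But $\ell(v)-c$ has the signs $-,+,-,+$ at $P,x,y,Q$, which contradicts the lemma in the appendix.

As $\nu$ was arbitrary, every oriented piece $[x,y]$ of an edge of $\sigma$ satisfies
\[
|v^\perp(y)-v^\perp(x)|\leq\kappa\big(\varphi(y)-\varphi(x)\big).
\]
Thus $\tau|x-y|\leq|v(y)-v(x)|\leq(1+\kappa^2)(\varphi(y)-\varphi(x))$, and summation gives \eqref{mult0}.
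\end{proof}

We now transfer this information to $u$. Put
\[
\De_j:=\frac1{4j^2},\qquad T_j:=[\theta_j-3\De_j,\ \theta_j-\De_j],
\]
and note that $\theta_j-\theta_{j-1}>4\De_j$. At scale $j$ we write $\De=\De_j$, $f:=u\cdot e_j$ and $\hat K_t:=K_t\cup I$. We denote by $U_t$ the unbounded component of $\R^2\setminus\hat K_t$. The sets $U_t$ increase with $t$, and $h<t$ in $U_t$.

\begin{proposition}[Structure of the superlevel sets] \label{edges}
Let $j\geq J$ and $t\in T_j$, and work at scale $j$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The set $\hat K_t$ is compact and connected, contains $0$ and $A$, and lies in $\overline{\mB}_2$. We have $-\eta\leq f\leq\theta$ on $\hat K_t$, and $u\cdot e_{j-1}\leq\eta^2$ on $K_t$.
\item There are two curves $\gamma_t^\pm$ in $\hat K_t$, both running from a point $P_t$ to a point $Q_t$, which together cover $\p U_t$. Each subarc $\sigma$ of either curve, running from $p$ to $q$, satisfies
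\begin{equation} \label{add}
t|\sigma|\,\leq\,f(q)-f(p)+C\eta .
\end{equation}
If $p$ and $q$ have distance at least $6\rho$ from $\{P_t,Q_t\}$, then also
\begin{equation} \label{mult}
t|\sigma|\,\leq\,(1+\kappa^2)\big(f(q)-f(p)\big).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{edges}]
The first three steps are carried out in the original units.

\emph{Step 1: $h\leq\frac12$ outside $\overline{\mB}_{5R_J}$.}
Apply Proposition \ref{approx} with $N=[-1,1]^2$ and with $\frac14,\frac12$ in the roles of $\tau,t$. By \eqref{diam} with $j=J$, we have $\mW_\infty\sub\overline{\mB}_{5R_J}$. The map $\tilde v(x):=\min\{1,2-2|x|\}\,v(x)$ is an extension of $g$. It equals $v$ in $\mB_{1/2}$, and
\[
\rL\tilde v\leq\tfrac14+2R_J\leq\tfrac12\qquad\text{in }\mB_1\setminus\overline{\mB}_{5R_J}.
\]
So $\rL\tilde v\leq\max\{h,\frac12\}$, and the claim follows from Theorem \ref{rigidity}(I).

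\emph{Step 2: localisation.}
Let $s>\frac12$ and $K_s\sub\inter N$, and apply Proposition \ref{approx} with $s$ in the role of $t$. We claim that
\begin{equation} \label{loc}
v=u\ \text{ on }\{h>s\},\qquad\{h>s\}\sub\mW_\infty .
\end{equation}
Choose $\chi\in C_c^\infty(\mB_1\cap\inter N)$ with $0\leq\chi\leq1$ and $\chi=1$ near the compact set $K_s$. For $0<a<1$ put $\tilde v:=u+a\chi(v-u)$. This is an extension of $g$, and almost everywhere
\[
|\D\tilde v|\,\leq\,(1-a\chi)h+a\chi\max\{h,s\}+a|\D\chi||v-u|.
\]
The maximum of $h$ on the support of $\D\chi$ is less than $s$. Hence $\rL\tilde v\leq\max\{h,s\}$ if $a$ is small. On $\{h>s\}$, Theorem \ref{rigidity}(I) now gives $\tilde v=u$ and $h=\rL\tilde v\leq(1-a)h+a\rL v$. So $v=u$ and $\rL v\geq h>\tau$ there, which proves \eqref{loc}.

\emph{Step 3: $K_t\sub\overline{\mB}_{2R_j}$.}
Use Step 2 with $N=[-1,1]^2$, $s=t-\De_j/4$ and $\tau=t-\De_j/2$. Suppose that the anchor on $\mW_k$ farthest from $0$ is $A_i$, with $i<j$. Then \eqref{diam} at scale $i$ yields
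\[
\tau\,\leq\,\theta_i+C\eta_i\,<\,\theta_i+\tfrac12\De_{i+1}\,\leq\,\theta_{j-1}+\tfrac12\De_j\,\leq\,\tau,
\]
which is absurd. Thus Lemma \ref{outer} applies at scale $j$, and \eqref{diam} and \eqref{loc} give $K_t\sub\mW_\infty\sub\overline{\mB}_{2R_j}$.

\emph{Step 4: passage to the limit.}
We now work at scale $j$. Fix a small $\e>0$ and a generation of closed dyadic squares of diameter at most $\e$. Let $N$ be the union of those which meet $\hat K_t$, so that $\hat K_t\sub\inter N$ and $N\sub\mB_3$. The compact sets $K_s$ decrease to $K_t$ as $s\uparrow t$. We may therefore choose $t-\e<\tau<s<t$ with $K_s\sub\inter N$.

Lemma \ref{outer} applies to the resulting webs. By \eqref{loc}, we have $K_t\sub\mW_\infty$ and $v=u$ on $K_t$. Hence $u(K_t)$ lies in the closed convex hull of $\{0\}\cup\{g(A_i):i\geq j\}$. The first $i\geq j$ with $e_i\cdot e_{j-1}\neq0$ is $i=j+2$. Together with $|u|\leq\eta$ on $I$, this proves the inequalities in (a).

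Take $k$ so large that $Z_\e:=\mW_k\cup I$ is within Hausdorff distance $\e$ of $\hat K_t$, and that $|v_k-v|\leq\e$ on $G_k$. Then, at points of $Z_\e$,
\begin{equation} \label{close}
\begin{aligned}
|v_k-u|&\leq3\e&&\text{in the squares which meet }K_t,\\
|v_k|,\,|u|&\leq\eta+2\e&&\text{in the squares which meet }I.
\end{aligned}
\end{equation}
Let $\e\to0$. As a Hausdorff limit of compact connected sets, $\hat K_t$ is connected.

Suppose that $A\notin K_t$. Then $A\notin N$ for small $\e$, so all anchors lie in $I$ and $|v_k|\leq2\eta$ on $Z_\e$. By \eqref{add0}, it follows that $K_t\sub\mB_{C\eta}$. Integration along $[0,A]$ then gives $\theta=f(A)\leq t+C\eta$, contrary to $t\leq\theta-\De$. This completes the proof of (a).

The curves provided by Lemma \ref{outer} for $Z_\e$ have bounded length. Parametrised with constant speed, they converge uniformly along a subsequence to curves $\gamma_t^\pm$ in $\hat K_t$. Every $z\in U_t$ lies in the unbounded face of $Z_\e$ for small $\e$, and then a point of $Z_\e$ nearest to $z$ lies on the boundary of that face. Therefore
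\[
\dist(z,\gamma_t^+\cup\gamma_t^-)=\dist(z,\hat K_t)\qquad\text{for all }z\in U_t,
\]
so the two curves cover $\p U_t$.

Length is lower semicontinuous, so \eqref{add} follows from \eqref{add0} and \eqref{close}. In the situation of \eqref{mult}, the approximating subarcs satisfy \eqref{mult0}, and $v_k\cdot e_j\geq\rho/2$ on them. They consequently avoid the squares which meet $I$, and the first line of \eqref{close} yields \eqref{mult}.
\end{proof}

We do not yet know that $U_t$ stays away from $0$ and $A$, since it might approach them through a thin winding channel. The next lemma limits how much such a channel can wind.

\begin{lemma}[Long segments] \label{segments}
Let $j\geq J$ and $t\in T_j$, and work at scale $j$. Let $z\in U_t$ and $d:=\dist(z,\hat K_t)$. Then $U_t$ contains a closed segment of length $\lambda$ issuing from $z$ in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
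\item $d\geq\frac12\eta^{5/4}$, $\ \dist(z,\{P_t,Q_t\})\geq7\rho$, and $\lambda=\eta^{2/5}$;
\item $d\geq\eta^{9/20}$ and $\lambda=1$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{segments}]
Suppose that every ray from $z$ meets $\p U_t$ within distance $\lambda$. Let $S^\pm$ be the set of unit vectors $\omega$ for which there is $s\in[d,\lambda]$ with
\[
z+s\omega\in\gamma_t^\pm\qquad\text{and}\qquad|f(z+s\omega)-f(z)|\leq ts.
\]
Both sets are closed. They cover the unit circle, as one sees by taking the first point of $\p U_t$ on each ray. Hence one of them contains a pair of antipodal points; otherwise they would be disjoint and non-empty, and would disconnect the circle.

We thus find points $p,q$ on the same curve with
\[
z\in[p,q],\qquad|p-z|,\,|q-z|\leq\lambda,\qquad|f(p)-f(q)|\leq t|p-q|.
\]
A subarc $\sigma$ between them has length at most $|p-q|+\e$. Here $\e=2\kappa^2\lambda$ in case (i), by \eqref{mult} and $\lambda\leq\rho$, and $\e=C\eta$ in case (ii), by \eqref{add}.

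On the other hand, $\sigma$ crosses the line through $z$ perpendicular to $[p,q]$, and does so at distance at least $d$ from $z$. So $|\sigma|^2\geq|p-q|^2+4d^2$, and consequently
\[
4d^2\,\leq\,4\lambda\e+\e^2 .
\]
This gives $d\leq C\kappa\lambda\leq C\eta^{51/40}$ in case (i), and $d\leq C\eta^{1/2}$ in case (ii). Both contradict the hypotheses.
\end{proof}

We can now prove the main estimate. In the original units, set
\[
r_j:=\eta_j^{1/10}R_j,\qquad D_j:=\overline{\mB}_{r_j}(0)\cup\overline{\mB}_{r_j}(A_j).
\]

\begin{proposition} \label{shield}
For every $j>J$ we have $u\cdot e_{j-1}\leq\eta_j^{5/4}R_j$ on $D_j$.
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{shield}]
We work at scale $j$, and write $r=\eta^{1/10}$, $t_0=\theta-3\De$ and $t_1=\theta-2\De$.

Suppose that the claim fails. The only points of $\p\Om$ where $g\cdot e_{j-1}>\eta^{5/4}$ are among the $A_i$ with $i<j$. By Theorem \ref{rigidity}(II), there is a path $\Gamma$ in $\{u\cdot e_{j-1}>\eta^{5/4}\}$ leading from outside $\mB_3$ to $D_j$. Stop it when it first meets $D_j$, and let $o\in\{0,A\}$ be the centre of the disc it has reached.

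By Proposition \ref{edges}(a), the distance of $\Gamma$ from $K_{t_0}$ is at least $\eta^{5/4}-\eta^2$. Its distance from $I$ is at least $r-\eta$. In particular $\Gamma\sub U_{t_0}$. Define $F:=f$ if $o=0$, and $F:=\theta-f$ if $o=A$. In both cases $F$ is $1$-Lipschitz and $F(o)=0$.

\emph{Step 1: a point where $F$ is small.}
The function $|x-o|$ takes all values in $[r,2r]$ on $\Gamma$, and $r>28\rho$. So there is $z\in\Gamma$ with $|z-o|\leq2r$ and $\dist(z,\{P_{t_0},Q_{t_0}\})\geq7\rho$. Lemma \ref{segments}(i) gives a segment in $U_{t_0}\sub U_{t_1}$ of length $\lambda=\eta^{2/5}$ issuing from $z$.

We claim that its midpoint or one of its ends has distance at least $d:=\eta^{9/20}$ from $\hat K_{t_1}$. If not, each of these three points is within distance $d$ of $\p U_{t_1}$. Two of them, at mutual distance $l\geq\lambda/2$, are then within distance $d$ of points $p,q$ on the same curve $\gamma_{t_1}^\pm$. By \eqref{add}, and because $f$ is $t_0$-Lipschitz on the segment,
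\[
t_1(l-2d)\,\leq\,|f(p)-f(q)|+C\eta\,\leq\,t_0l+2d+C\eta .
\]
Hence $\De\lambda/2\leq4d+C\eta$, which is false.

Let $z'$ be the point just found, so that $|z'-o|\leq3r$. By Lemma \ref{segments}(ii), a segment of length $1$ issues from $z'$ in $U_{t_1}$. Its point $y$ at distance $\sqrt r$ from $z'$ satisfies
\begin{equation} \label{low}
y\in U_{t_1},\qquad\tfrac12\sqrt r\leq|y-o|\leq2\sqrt r,\qquad F(y)\leq t_1|y-o|+6r.
\end{equation}

\emph{Step 2: a lower bound for $F$ on $\p U_s$.}
Let $t_1\leq s\leq\theta-\De$. Put $E:=P_s$ if $o=0$, and $E:=Q_s$ if $o=A$. Since $F(E)\geq-\eta$, inequality \eqref{add} shows that
\[
s|p-E|\leq F(p)+C\eta\qquad\text{for all }p\in\p U_s.
\]
The segment $[z',o]$ contains a point of $\p U_s$, and $F\leq3r$ at that point. It follows that $|E-o|\leq Cr$, and therefore
\begin{equation} \label{harnack}
F(p)\,\geq\,s|p-o|-Cr\qquad\text{for all }p\in\p U_s .
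\end{equation}

\emph{Step 3: two spirals.}
Identify $\R^2$ with $\mathbb{C}$, let $\mu:=\De/10$, and consider the curves
\[
p^\pm(\vartheta):=o+(y-o)\exp\big((1\pm\mathrm{i}\mu)\vartheta\big),\qquad\vartheta\geq0.
\]
Let $p$ be either of them. Write $\varrho(\vartheta):=|p(\vartheta)-o|=|y-o|\exp\vartheta$ and $s_k:=t_1+2(k+1)\mu^2$. Note that $s_k\leq\theta-\De$ for $0\leq k\leq\pi/\mu+1$. We prove by induction, for the integers $k$ in this range, that
\begin{equation} \label{ind}
p([0,k])\sub U_{s_k}\qquad\text{and}\qquad F(p(k))\leq\big(s_k-\tfrac32\mu^2\big)\varrho(k).
\end{equation}
For $k=0$ this follows from \eqref{low}, because $\sqrt r/\mu^2$ is as small as we please.

Assume \eqref{ind} for some $k\leq\pi/\mu$. For $k<\vartheta\leq k+1$, the length of $p([k,\vartheta])$ is
\[
\sqrt{1+\mu^2}\,\big(\varrho(\vartheta)-\varrho(k)\big)\,\leq\,\varrho(\vartheta)-\varrho(k)+\mu^2\varrho(k).
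\]
As long as $p([k,\vartheta))\sub U_{s_k}$, we therefore have
\[
F(p(\vartheta))\,\leq\,s_k\varrho(\vartheta)-\tfrac12\mu^2\varrho(k).
\]
Since $\frac12\mu^2\varrho(k)\geq\frac14\mu^2\sqrt r>Cr$, inequality \eqref{harnack} shows that $p(\vartheta)\notin\p U_{s_k}$. Thus the curve remains in $U_{s_k}$ up to $\vartheta=k+1$, and $F(p(k+1))\leq s_k\varrho(k+1)$. This implies \eqref{ind} for $k+1$.

The two spirals start at $y$ and meet again at $\vartheta=\pi/\mu$. Together they form a closed curve in $U_{\theta-\De}$ which winds once around $o$. Its distance from $o$ never exceeds
\[
2\sqrt r\exp(\pi/\mu)\,=\,2\cdot2^{-j^3/20}\exp(40\pi j^2)\,<\,\tfrac12 .
\]
Hence it separates $0$ from $A$. This is impossible, because $\hat K_{\theta-\De}$ is connected and contains both points.
\end{proof}

It remains to use Proposition \ref{shield} at all scales simultaneously.

\begin{proof}[\bf Proof of Theorem \ref{main}]
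We work in the original units. For $j\geq J$ set
\[
w_j:=\eta_{j+1}^{5/4}R_{j+1},\qquad\delta_j:=\frac{w_j}{R_j},\qquad b_j:=w_j+\delta_j(\theta_jR_j-w_j).
\]
The sequence $(\delta_j)$ is decreasing, and $0<b_j\leq2w_j$. Define
\begin{align*}
\chi_j(x)&:=\min\left\{1,\ \Big(\frac{2\dist(x,\{0,A_{j+1}\})}{r_{j+1}}-1\Big)_+,\ \Big(2-\frac{4|x|}{R_{j-1}}\Big)_+\right\},\\
\zeta_j(x)&:=2R_j\Big(1-\frac{2|x|}{r_{j-2}}\Big)_+,\\
\psi_j&:=\min\Big\{(1-\delta_j)(u\cdot e_j-w_j)_++b_j\chi_j,\ \ \zeta_j\Big\}.
\end{align*}
Our competitor is
\[
v\,:=\,\sum_{j\geq J}\psi_je_j .
\]

By Proposition \ref{shield},
\begin{equation} \label{vanish}
(u\cdot e_j-w_j)_+=0\qquad\text{on }D_{j+1}.
\end{equation}
Hence $\psi_j$ vanishes outside the annulus $r_{j+1}/2<|x|<r_{j-2}/2$. The only points of $\p\Om$ which can lie in this annulus are $A_{j+1}$, $A_j$ and $A_{j-1}$. At such points other than $A_j$, both $u\cdot e_j$ and $\chi_j$ vanish. At $A_j$ we have $\chi_j=1$ and $\zeta_j\geq R_j$, so the choice of $b_j$ gives $\psi_j(A_j)=\theta_jR_j$. Thus $v=g$ on $\p\Om$. Furthermore, $v$ is locally Lipschitz away from $0$, and it is continuous at $0$ because $0\leq\psi_j\leq2R_j$.

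We claim that almost everywhere, and for every unit vector $\omega$,
\begin{equation} \label{psi}
|\p_\omega\psi_j|^2\,\leq\,(1-\delta_j)|\p_\omega u\cdot e_j|^2+c_j,
\end{equation}
where
\[
c_j:=\max\left\{\Big(\frac{4R_j}{r_{j-2}}\Big)^2,\ \Big(\frac{4w_j}{r_{j+1}}\Big)^2,\ \frac1{\delta_j}\Big(\frac{8w_j}{R_{j-1}}\Big)^2\right\}.
\]
Where $\psi_j=\zeta_j$, the first entry of $c_j$ bounds $|\D\psi_j|^2$. At the other points of $D_{j+1}$ we have $\psi_j=b_j\chi_j$ by \eqref{vanish}, and the second entry is a bound. At all remaining points $|\D\chi_j|\leq4/R_{j-1}$, and \eqref{psi} follows from the convexity inequality
\[
\big((1-\delta)a+b\big)^2\leq(1-\delta)a^2+b^2/\delta .
\]

For each fixed $i$ we have $\eta_{j+i}=\eta_j^{1+o(1)}$ as $j\to\infty$. The three entries of $c_j$ are therefore
\[
\eta_j^{19/5+o(1)},\qquad\eta_j^{23/10+o(1)},\qquad\eta_j^{17/4+o(1)},
\]
whereas $\delta_{j+2}=\eta_j^{9/4+o(1)}$. All three exponents exceed $9/4$. So for $J$ large,
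\begin{equation} \label{small}
c_j\leq\delta_{j+2}/24\qquad\text{for all }j\geq J.
\end{equation}

The map $v$ vanishes for $|x|\geq r_{J-2}/2$. On an annulus $r_{k+1}/2<|x|<r_k/2$ with $k\geq J-2$, only the indices $k$, $k+1$ and $k+2$ can contribute to $v$, and the corresponding vectors $e_j$ are orthonormal. By \eqref{psi} and \eqref{small}, almost everywhere on this annulus,
\[
|\p_\omega v|^2\,\leq\,(1-\delta_{k+2})|\p_\omega u|^2+\frac{\delta_{k+2}}8\,\leq\,\Big(1-\frac{\delta_{k+2}}2\Big)\max\Big\{h,\frac12\Big\}^2 .
\]
It follows that $v$ is a $1$-Lipschitz extension of $g$ and, as $h$ is upper semicontinuous, that
\[
\rL v\,<\,\max\{h,\tfrac12\}\qquad\text{at every point of }\Om .
\]
By Theorem \ref{rigidity}(I), this forces $h\leq\frac12$ throughout $\Om$, so $u$ is $\frac12$-Lipschitz. But $|u(A_J)-u(0)|=\theta_J|A_J|$ and $\theta_J>\frac12$. This contradiction proves the theorem.
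\end{proof}

\section*{Appendix: alternation along a face of a plane graph}

Here we prove the combinatorial fact used in Lemma \ref{outer}. It is the cyclic form of the classical bound for Davenport--Schinzel sequences of order two \cite{DS}.

\begin{lemma}
Let $Z$ be a finite connected plane graph, and let $S_1,\dots,S_M\sub Z$ be pairwise disjoint and path-connected. Choose $q\geq2$ points in cyclic order along the boundary walk of a face of $Z$. Suppose that each lies in one of the sets $S_i$, and that cyclically consecutive points lie in different sets. Then $q\leq2M-2$.
\end{lemma}

\begin{proof}
Label each point with the index of its set. This gives a cyclic word in which neighbouring letters differ.

The word contains no subsequence $a,b,a,b$ with $a\neq b$. Otherwise we could join the two points labelled $a$, and the two labelled $b$, by arcs through the face which cross exactly once. Closing up these arcs inside $S_a$ and $S_b$ would give two closed curves in the plane with a single, transversal, intersection. This is impossible.

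We now show by induction on $q$ that any cyclic word with these two properties, on at most $M$ letters, has length $q\leq2M-2$. If no letter is repeated, then $2\leq q\leq M$ and we are done. Otherwise write the word as $aVaV'$, with $V$ and $V'$ non-empty. The cyclic words $aV$ and $aV'$ are shorter, have the same two properties, and share only the letter $a$. If they use $M_1$ and $M_2$ letters respectively, then $M_1+M_2\leq M+1$, and so
\[
q\,\leq\,(2M_1-2)+(2M_2-2)\,\leq\,2M-2.\qedhere
\]
\end{proof}

\end{document}
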